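\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bl}[1]{\langle #1 \rangle}
\newcommand{\ii}{\mathrm{i}}
\def\Zee{{\mathbb{Z}}}

\title{A Complete Description of the Binary Words Avoiding $xxx^R$,
with Applications to Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Mousavi, Schaeffer, and Shallit found an aperiodic binary word avoiding
the pattern $xxx^R$, the Rote-Fibonacci word. We determine all finite and
right-infinite binary words avoiding this pattern. Every aperiodic one contains
all factors of the Rote-Fibonacci word, and this proves their conjecture on
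critical exponents. We also settle their conjectures on periodic words and on
the number of minimal forbidden words. As an application we obtain the
generating function and an asymptotic formula for the number of avoiding words
of length $n$. The formula sharpens an estimate of Currie and Rampersad and
corrects its leading constant.
\end{abstract}

\section{The pattern $xxx^R$}
\label{intro}

A word \emph{avoids} $xxx^R$ if it has no factor of this form with $x$
nonempty, where $x^R$ is the reversal of $x$. The periodic word $(01)^\omega$
is an easy example. Using a decision procedure for Fibonacci-automatic words,
Du, Mousavi, Schaeffer, and Shallit \cite{DMSS} (also see \cite{DMRSS}) proved
that the Rote-Fibonacci word
$$ {\bf r} = 001001101101100100110110110010010011\cdots $$
is another. This word is \emph{aperiodic}, that is, not ultimately periodic.
They made three conjectures, concerning critical exponents, periodic words, and
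minimal occurrences of the pattern. They also asked for the number $c(n)$ of
binary words of length $n$ that avoid it.

The closest work since then is that of Currie and Rampersad \cite{CR}, who
discovered that $c(n)$ grows at a rate between polynomial and exponential. They
showed that an avoiding word can be parsed repeatedly by a Fibonacci-like
morphism, leaving bounded pieces and a nearly periodic suffix at each stage.
This is analogous to the theorem of Restivo and Salemi \cite{RS} on
overlap-free words. They stated upper and lower bounds for $c(n)$ of the form
$n^{\lg n + o(\lg n)}$, where $\lg = \log_2$.

We use their idea of repeated parsing. What we add is a parsing condition that
is both necessary and sufficient, with every boundary effect accounted for. It
yields an explicit list of all aperiodic words avoiding $xxx^R$
(Theorem~\ref{infinite}). In particular, the example of \cite{DMSS} is
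essentially the only recurrent one (Corollary~\ref{unique}). It also yields the
following formula. Throughout, $\alpha = (1+\sqrt5)/2$ and
$\rho = \alpha^3 = 2+\sqrt5$.

\begin{theorem}
\label{main}
Let $\lambda = (13+\sqrt{161})/2$ and
$\beta = \log_\rho (3\sqrt5\, e \lambda) - 7/6 = 2.6128\cdots$.
There is a continuous positive function $\Psi$ of period $1$ such that, as
$n \rightarrow \infty$,
$$ c(n) \sim \frac{\Psi(K)}{\sqrt K}\, \rho^{K^2/2 + \beta K},
\qquad \text{where $K>0$ is defined by } K\rho^K = n .$$
\end{theorem}

In particular $c(n) = n^{(\gamma + o(1)) \lg n}$ with
$\gamma = 1/(2\lg\rho) = 0.2400\cdots$. So the growth is intermediate, as
Currie and Rampersad found, but their lower bound cannot hold with the stated
constant $\gamma = 1$. Corollary~\ref{crude} shows this by an elementary count,
and Remark~\ref{check} compares our exact enumeration with their table of
values.

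Section~\ref{diff} sets up notation, and Section~\ref{minimal} finds the
minimal occurrences of the pattern. Sections~\ref{finite} and~\ref{inf}
describe the finite and infinite avoiding words. Theorem~\ref{main} is proved
in Section~\ref{enumer}, and Section~\ref{open} lists what remains open. Our
arguments need no machine computation.

\section{First differences and blocks}
\label{diff}

For a nonempty binary word $w = w_0 w_1 \cdots$, let $\Delta w$ be the word
over $\{a,b\}$ whose $i$'th letter is $a$ if $w_i \neq w_{i+1}$, and $b$
otherwise. Each word over $\{a,b\}$ comes from exactly two binary words, and
these are complements of each other. We write $|u|_a$ for the number of $a$'s
in $u$.

A \emph{template} is a word
$$ W = y\,c\,y\,b\,y^R, \qquad y \in \{a,b\}^*, \quad c \in \{a,b\},
\quad |yc|_a \text{ even}. $$
Its \emph{type} is $c$ and its \emph{order} is $|yc|$. A binary word $w$ has
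the form $xxx^R$ with $|x| = n$ iff $\Delta w$ is a template of order $n$. Here
$y = \Delta x$, and the parity condition says that the two copies of $x$ start
with the same letter. Thus $w$ avoids $xxx^R$ iff $\Delta w$ contains no
template. We call the following templates the \emph{seeds}:
$$ S_1 = bb, \qquad S_2 = aaaba, \qquad S_3 = baababab, \qquad
S_4 = (ab)^5 a .$$
The corresponding words $yc$ are $b$, $aa$, $baa$, and $abab$.

Define a morphism $\sigma$ and a map $\tau$ by
$$ \sigma(a) = ababa, \qquad \sigma(b) = aba, \qquad
\tau(U) = a\,\sigma(U)\,a .$$
Then $\sigma$ commutes with reversal and preserves the parity of $|U|_a$. Put
$p_k = |\sigma^k(a)|$ and $q_k = |\sigma^k(b)|$. We have
$p_{k+1} = 3p_k+2q_k$ and $q_{k+1} = 2p_k+q_k$, so $p_k = F_{3k+2}$ and
$q_k = F_{3k+1}$, where the Fibonacci numbers are indexed by $F_1 = F_2 = 1$.
Note that $\rho^k/2 \leq q_k \leq p_k \leq 2\rho^k$.

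Let $u$ be a nonempty word not containing $bb$. Cut $u$ in the middle of every
occurrence of $aa$. The pieces are alternating words, which we call
\emph{blocks}. (A similar factorization is used for the pattern $xx^Rx$ in
\cite{CR2}.) A block is \emph{interior} if it has a cut on both sides, in which
case its length is odd. If there are at least two blocks, then their lengths
determine $u$, and we write $u = \bl{n_0, \ldots, n_m}$. For example,
$S_2 = \bl{1,1,3}$ and $S_3 = \bl{2,6}$. The following facts about such a word
$u$ are immediate.

\begin{itemize}
\item[(B1)] Occurrences of $S_2$ correspond to indices $1 \leq k < m$ with
$n_k = 1$ and $n_{k+1} \geq 3$. The occurrence is a prefix iff $k=1$ and
$n_0=1$. It is a suffix iff $k+1=m$ and $n_m=3$.
\item[(B2)] Occurrences of $S_3$ correspond to indices $1 \leq k \leq m$ with
$n_{k-1} \geq 2$ and $n_k \geq 6$. The occurrence is a prefix iff $k=1$ and
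$n_0=2$. It is a suffix iff $k=m$ and $n_m=6$.
\item[(B3)] The word $S_4$ occurs iff some $n_k \geq 11$.
\item[(B4)] For a nonempty word $V = c_1 \cdots c_r$, occurrences of $\tau(V)$
correspond to sequences of consecutive interior blocks
$\sigma(c_1), \ldots, \sigma(c_r)$.
\end{itemize}

\section{Minimal forbidden words}
\label{minimal}

The \emph{lift} of a template $W = ycyby^R$ is
$$ \Lambda(W) = \begin{cases}
a\,\sigma(W)\,a, & \text{if } c = b; \\
aba\,\sigma(W)\,aba, & \text{if } c = a.
\end{cases} $$
Expanding $\sigma(c)$ and $\sigma(b)$ gives
\begin{equation}
\Lambda(W) = y' b\, y' b\, y'^R, \qquad \text{where }
y' = \begin{cases} \tau(y), & \text{if } c = b; \\
ab\,\tau(y), & \text{if } c = a. \end{cases}
\label{lift}
\end{equation}
In both cases $y'b$ is a conjugate of $\sigma(yc)$. Hence $\Lambda(W)$ is a
template of type $b$, and $\Lambda^k(W)$ has order $|\sigma^k(yc)|$. Put
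$$ {\cal F} = \{ \Lambda^k(S_i) \ : \ k \geq 0,\ 1 \leq i \leq 4 \}, \qquad
{\cal B} = {\cal F} \setminus \{S_2, S_3\}
= \{S_1,S_4\} \cup \Lambda({\cal F}). $$
The words of $\cal B$ have type $b$, so $\Lambda$ and $\tau$ agree on $\cal B$.
Call an occurrence of a factor \emph{inner} if it is neither a prefix nor a
suffix.

\begin{lemma}
\label{descent}
\leavevmode
\begin{itemize}
\item[(a)] Every template of type $a$ contains $S_1$, $S_2$, or $S_3$.
\item[(b)] Every template of type $b$ contains a word of $\cal B$, or an inner
occurrence of $S_2$ or $S_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W = ycyby^R$. We may assume that $W$ does not contain $bb$. Then $y$ is
nonempty and ends with $a$.

(a) If $yay$ contains $aaa$, then the maximal run of $a$'s containing this
occurrence is followed in $W$ by $ba$, and we have found $S_2$. Otherwise $y$
begins with $b$ and ends with $ba$. The word $yay$ contains $aa$, and by
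considering the last occurrence we see that $yay$ ends with $baa(ba)^j$ for
some $j \geq 1$. The next letters of $W$ are $bab$, so $W$ contains $S_3$.

(b) We use induction on $|W|$. Now $y$ also begins with $a$. If $y$ is a single
block, then $y = (ab)^j a$ with $j$ odd, and $W$ begins with $S_4$. Otherwise
$y = \bl{n_0, {\bf n}, n_m}$, where $\bf n$ is a possibly empty list and all
lengths are odd. Then
$$ W = \bl{n_0,\ {\bf n},\ n_m+n_0+1,\ {\bf n},\ 2n_m+1,\ {\bf n}^R,\ n_0}. $$
Suppose $W$ has no inner occurrence of $S_2$ or $S_3$. No entry of $\bf n$
equals $1$, as we see by applying (B1) to the last such entry in the second
copy of $\bf n$. So all interior blocks of $W$ have length at least $3$. By
(B2), the entries of the second copy of $\bf n$ and the number $2n_m+1$ all lie
in $\{3,5\}$. Since $n_m$ is odd, $n_m = 1$. If $n_0 \geq 5$, then the block of
length $n_0+2$ follows a block of length at least $3$, contrary to (B2). So
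$n_0 \in \{1,3\}$.

It follows that $y = \tau(Y)$ or $y = ab\,\tau(Y)$ for some word $Y$. Put $d=b$
in the first case and $d=a$ in the second. Then $|Yd|_a \equiv |y|_a \equiv 0$
(mod $2$), so $W' = YdYbY^R$ is a template. It is shorter than $W$, and
$W = \Lambda(W')$ by \eqref{lift}.

Both $\sigma(a)$ and $\sigma(b)$ begin and end with $aba$. So if $d=a$, then
$W$ contains $aba\,\sigma(V)\,aba$ for every factor $V$ of $W'$, and by part
(a) it contains the lift of a seed. If $d=b$, we apply the induction hypothesis
to $W'$. An occurrence of $V \in \cal B$ in $W'$, or an inner occurrence of
$V \in \{S_2,S_3\}$, gives an occurrence of $\Lambda(V) \in \cal B$ in $W$.
\end{proof}

\begin{theorem}
\label{forbidden}
A nonempty binary word $w$ avoids $xxx^R$ iff $\Delta w$ has no factor in
$\cal F$. No word of $\cal F$ is a proper factor of another.
\end{theorem}

\begin{proof}
Every word of $\cal F$ is a template, and by Lemma~\ref{descent} every template
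contains a word of $\cal F$. This proves the first claim.

No seed contains another. A lift has interior blocks of length $3$ or $5$ and
end blocks of length at most $3$, so it contains no seed. No seed has an
interior block of length $3$ or $5$, so no seed contains a lift. Finally, if
$\Lambda(V)$ is a proper factor of $\Lambda(W)$, then $V$ is a proper factor of
$W$ by (B4). The second claim follows by induction.
\end{proof}

The counts in the next result were conjectured in \cite[\S 5.1]{DMSS}.

\begin{corollary}
\label{counts}
Consider the binary words $xxx^R$ with $|x| = n$ whose proper factors all avoid
the pattern. There are four if $n = F_{3k+1}$ with $k \geq 1$. There are two if
$n=1$, or if $n = F_{3k+1} \pm F_{3k-2}$ with $k \geq 1$. For all other $n$
there are none.
\end{corollary}

\begin{proof}
These are the words $w$ with $\Delta w \in \cal F$. For $k \geq 0$ the orders
of $\Lambda^k(S_1), \ldots, \Lambda^k(S_4)$ are $F_{3k+1}$, $2F_{3k+2}$,
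$F_{3k+4}$, and $2F_{3k+3}$. These templates are all distinct, since $\Lambda$
is injective and no seed is a lift. It remains to note that
$F_{3k+1} - F_{3k-2} = 2F_{3k-1}$ and $F_{3k+1} + F_{3k-2} = 2F_{3k}$.
\end{proof}

\section{The finite words avoiding $xxx^R$}
\label{finite}

When we undo $\sigma$ in a word avoiding $\cal F$, the result may begin or end
with $S_2$ or $S_3$. So we treat four languages together. For
$i,j \in \{0,1\}$, let $L_{ij}$ be the set of nonempty words that have no
factor in $\cal B$, and in which each occurrence of $S_2$ or $S_3$ is a prefix
(permitted only if $i=1$) or a suffix (permitted only if $j=1$). By
Theorem~\ref{forbidden}, a binary word $w$ of length at least $2$ avoids
$xxx^R$ iff $\Delta w \in L_{00}$.

Table~\ref{ht} defines \emph{$i$-heads} and \emph{$j$-tails}. A head always
ends with $a$, and is specified by its block lengths. For instance, the short
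$1$-heads are $a$, $ba$, and $aa$. A head is long iff it ends with $aba$, and a
tail is long iff it begins with $aba$. Let $\chi$ take the value $1$ on short
heads and tails, and $0$ on long ones.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|l|l}
 & long ($\chi=0$) & short ($\chi=1$) \\
\hline
$0$-heads & $\bl{3}, \bl{4}, \ldots, \bl{10}, \bl{1,7}, \bl{1,9}$
 & $\bl{1}, \bl{2}$ \\
additional $1$-heads & $\bl{2,7}, \bl{2,9}, \bl{1,1,7}, \bl{1,1,9}$
 & $\bl{1,1}$ \\
\hline
$0$-tails & $aba,\ abab,\ ababa$ & $a^r,\ a^r b \quad (r \geq 1)$ \\
additional $1$-tails & $ababab$ & $a^r ba \quad (r \geq 2)$
\end{tabular}
\end{center}
\caption{Heads and tails. Every $0$-head is also a $1$-head, and likewise for
tails.}
\label{ht}
\end{table}

Call a word \emph{reducible} if it has an interior block of length $3$ or $5$.

\begin{theorem}
\label{structure}
Let $i,j \in \{0,1\}$.
\begin{itemize}
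\item[(a)] The reducible words of $L_{ij}$ are exactly the words
$h\,\sigma(U)\,t$, where $h$ is an $i$-head, $t$ is a $j$-tail, and
$U \in L_{\chi(h)\chi(t)}$. This factorization is unique.
\item[(b)] The irreducible words of $L_{ij}$ are the following, each listed
once:
\begin{itemize}
\item the nonempty alternating words not containing $S_4$;
\item the words $ht$, where $h \neq aa$ is an $i$-head and $t$ is a $j$-tail;
\item the words $\bl{1,n}$ with $6+j \leq n \leq 10$;
\item if $i=1$, the words $\bl{2,n}$ with $6+j \leq n \leq 10$ and the words
$\bl{1,1,n}$ with $3+j \leq n \leq 10$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
We first find the words $u$ obeying the conditions that $L_{ij}$ places on the
four seeds. The case of one block is clear. So let $u = \bl{n_0,\ldots,n_m}$
with $m \geq 1$. By (B3) all $n_k \leq 10$.

\medskip
Case 1: some interior block has length at least $3$. Let $l$ be the index of
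the last such block. If $l = m-1$, then $n_m \leq 5+j$ by (B2). Otherwise
$n_{l+1} = \cdots = n_{m-1} = 1$, and $n_m \leq 2+j$ by (B1). Either way, the
blocks after index $l$ form a $j$-tail.

If $n_k = 1$ for some $1 \leq k < l$, then (B1), applied to the largest such
$k$, forces $k=1$, $n_0=1$, and $i=1$. If $n_k \in \{7,9\}$ for some
$1 \leq k \leq l$, then (B2) forces either $n_{k-1}=1$, or else $k=1$, $n_0=2$,
and $i=1$. Hence the blocks up to index $l$ form an $i$-head $h$ followed by
blocks of length $3$ or $5$. Thus $u = h\sigma(U)t$. If $U$ is empty, then $h$
ends with a block of length $7$ or $9$, so $h \neq aa$.

\medskip
Case 2: all interior blocks, if there are any, have length $1$. Then $u$ is the
head $\bl{n_0}$ followed by a $j$-tail, with two exceptions. The first is $m=1$
and $n_1 \geq 6+j$, where (B2) forces $n_0=1$, or $n_0=2$ and $i=1$. The second
is $m \geq 2$ and $n_m \geq 3+j$, where (B1) forces $m=2$, $n_0=1$, and $i=1$.
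These exceptions are the last two items in (b).

\medskip
Conversely, (B1)--(B3) show that every word listed in (b) obeys the conditions
on the seeds. So does every word $h\sigma(U)t$ with $h$ an $i$-head, $t$ a
$j$-tail, and $U$ an arbitrary nonempty word.

An irreducible word contains no lift, by (B4). In a word $ht$ with $h \neq aa$,
the head extends through the interior block of length $7$ or $9$ if there is
one, and otherwise it is the first block. This proves (b).

In $u = h\sigma(U)t$ with $U$ nonempty, the interior blocks of length $3$ or
$5$ are precisely the blocks of $\sigma(U)$. This gives uniqueness. By (B4), it
also shows that occurrences of $\tau(V)$ in $u$ correspond to occurrences of
$V$ in $U$. So $u$ avoids $\Lambda({\cal B})$ iff $U$ avoids $\cal B$. For
$V \in \{S_2,S_3\}$, an occurrence of $V$ in $U$ fails to give an occurrence of
$\Lambda(V) = aba\,\sigma(V)\,aba$ exactly when it is a prefix and $h$ is
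short, or it is a suffix and $t$ is short. Hence $u$ avoids $\Lambda({\cal F})$
iff $U \in L_{\chi(h)\chi(t)}$, which proves (a).
\end{proof}

\section{Infinite words and the Rote-Fibonacci word}
\label{inf}

Let ${\bf f} = abaababa\cdots$ be the Fibonacci word, the fixed point of
$\varphi: a \rightarrow ab,\ b \rightarrow a$. Recall that $\bf f$ is uniformly
recurrent and has $n+1$ factors of length $n$. Checking on letters, we find
$$ aba\,\sigma(U) = \varphi^3(U)\,aba .$$
Therefore $\sigma^k(U)$ is a conjugate of $\varphi^{3k}(U)$. Since
$\varphi^3(a)$ and $\varphi^3(b)$ begin with $aba$, the identity also shows
that $\sigma$ maps factors of $\bf f$ to factors of $\bf f$.

We quote three facts from \cite[\S 5]{DMSS}, the second of which rests on work
of Rote \cite{Rote}.
\begin{itemize}
\item[(R1)] The word $\Delta{\bf r}$ is $\bf f$ without its first letter.
\item[(R2)] The word $\bf r$ has $2n$ factors of each length $n \geq 1$.
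\item[(R3)] The critical exponent of $\bf r$ is $2+\alpha$.
\end{itemize}
Here the \emph{critical exponent} is the supremum of $\ell/d$ over all factors
of length $\ell$ having period $d$. By (R1), (R2), and counting, a nonempty
word $w$ is a factor of $\bf r$ iff $\Delta w$ is a factor of $\bf f$.

\subsection{Aperiodic words}

Call a sequence of heads $(h_k)_{k \geq 0}$ \emph{admissible} if $h_0$ is a
$0$-head and $h_{k+1}$ is a $\chi(h_k)$-head for every $k$. These sequences
label the infinite paths in a two-state automaton, so the next theorem is an
analogue of Fife's description \cite{Fife} of the infinite overlap-free words.

\begin{theorem}
\label{infinite}
An infinite binary word $\bf w$ is aperiodic and avoids $xxx^R$ if and only if
\begin{equation}
\Delta{\bf w} = h_0\,\sigma(h_1)\,\sigma^2(h_2)\,\sigma^3(h_3) \cdots
\label{expansion}
\end{equation}
for some admissible sequence $(h_k)$. This sequence is unique. If $\bf w$ is
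ultimately periodic and avoids $xxx^R$, then $\Delta{\bf w}$ ends with
$\sigma^k(a)^\omega$ for some $k \geq 0$.
\end{theorem}

\begin{proof}
Let $L_i$ be the set of infinite words whose nonempty prefixes all lie in
$L_{i0}$. A word ${\bf u} \in L_i$ has infinitely many blocks. If it does not
end with $a^\omega$, then infinitely many of them have length at least $3$.
Case 1 and the last paragraph of the proof of Theorem~\ref{structure} then
apply, with no tail. They give a unique factorization
${\bf u} = h\sigma({\bf U})$ with $h$ an $i$-head, and show that
${\bf U} \in L_{\chi(h)}$.

Suppose $\bf w$ avoids the pattern. Start with
${\bf U}_0 = \Delta{\bf w} \in L_0$, and write
${\bf U}_k = h_k\sigma({\bf U}_{k+1})$ for as long as possible. If some
${\bf U}_k$ ends with $a^\omega$, then $\Delta{\bf w}$ ends with
$\sigma^k(a)^\omega$, and $\bf w$ is ultimately periodic. Otherwise we obtain
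\eqref{expansion}, and each $h_k$ is uniquely determined.

Conversely, suppose \eqref{expansion} holds. Fix $k$, put $V_k = a$, and define
$V_l = h_l\,\sigma(V_{l+1})\,aba$ for $l = k-1, \ldots, 0$. Then
$V_0 \in L_{00}$ by Theorem~\ref{structure}, and $V_0$ begins with
$h_0\sigma(h_1)\cdots\sigma^{k-1}(h_{k-1})$. So $\bf w$ avoids $xxx^R$.
Moreover, $\Delta{\bf w}$ contains every $\sigma^k(a)$, and these are
arbitrarily long factors of $\bf f$. By uniform recurrence $\Delta{\bf w}$
contains every factor of $\bf f$. Hence its subword complexity is unbounded,
and $\bf w$ is aperiodic.
\end{proof}

The ultimately periodic words can be read off as well. By
Theorem~\ref{structure}, the words of $L_i$ ending with $a^\omega$ are the
words $h\sigma(U)a^\omega$, where $h$ is an $i$-head and $U$ is empty or in
$L_{\chi(h)1}$. The other ultimately periodic words of $L_0$ arise from these
by finitely many steps ${\bf U} \mapsto h\sigma({\bf U})$, where such a step
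sends $L_{\chi(h)}$ into $L_i$ for each $i$-head $h$.

\begin{corollary}
\label{unique}
Every aperiodic binary word $\bf w$ avoiding $xxx^R$ contains every factor of
$\bf r$. It is recurrent iff it has no other factors.
\end{corollary}

\begin{proof}
We saw that $\Delta{\bf w}$ contains every factor of $\bf f$. So $\bf w$
contains each prefix of $\bf r$ or its complement. The factors of $\bf r$ are
closed under complement, so any given factor occurs both in a long enough
prefix and in the complement of that prefix. This proves the first claim. It
also applies to every suffix of $\bf w$, so $\bf w$ is recurrent if it has no
other factors.

Now let $\bf w$ be recurrent, and let $v$ be a factor of $\Delta{\bf w}$.
Choose $k$ with $q_k \geq |v|$. Then $v$ occurs in the suffix
$\sigma^k({\bf U}_k)$, and hence in $\sigma^k(V)$ for some
$V \in \{aa,ab,ba\}$. So $v$ is a factor of $\bf f$.
\end{proof}

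Since admissible sequences exist, we recover in particular the theorem of
\cite{DMSS} that $\bf r$ avoids $xxx^R$.

\subsection{Periodic words}

The next theorem confirms the conjecture on periodic words in
\cite[\S 5.1]{DMSS}, with one small correction: the description as a prefix of
$\bf r$ requires $k \geq 1$. A bar denotes the complement.

\begin{theorem}
Let $y_k$ be the prefix of $\bf r$ of length $F_{3k+2}$, and let $z$ be a
primitive binary word. Then $z^\omega$ avoids $xxx^R$ iff $z$ is a conjugate of
$y_k\overline{y_k}$ for some $k \geq 0$. For $k \geq 1$ the word
$y_k\overline{y_k}$ is a prefix of $\bf r$.
\end{theorem}

\begin{proof}
The word $A = \sigma^k(a)$ has an odd number of $a$'s. It is primitive, since
its letter counts $F_{3k+1}$ and $F_{3k}$ are coprime. So a binary word whose
image under $\Delta$ is a shift of $A^\omega$ has the form
$(y\overline y)^\omega$ with $|y| = p_k$, and has least period $2p_k$. For
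fixed $k$ these binary words are all shifts of each other. They avoid the
pattern, because $A^n$ is a factor of $\tau^k(a^n)$, which lies in $L_{00}$ by
Theorem~\ref{structure}. By Theorem~\ref{infinite} there are no other purely
periodic avoiding words.

For $k=0$ we get $01 = y_0\overline{y_0}$. Now $\bf f$ begins with
$\varphi^3(a)\varphi^3(a)a$. Applying $\varphi$ repeatedly, we see that it
begins with $\varphi^{3k}(a)\varphi^{3k}(a)a$ for every $k \geq 1$. By (R1),
$\Delta{\bf r}$ begins with the square of a conjugate $A'$ of $A$. Hence
$\bf r$ begins with $y_k\overline{y_k}$, and
$\Delta((y_k\overline{y_k})^\omega) = A'^\omega$.
\end{proof}

\subsection{Critical exponents}

It was conjectured in \cite[\S 5.1]{DMSS} that no infinite binary word avoiding
$xxx^R$ has critical exponent below $2+\alpha$. For ultimately periodic words
the critical exponent is infinite. For the others we prove the conjecture
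together with a sharp upper bound.

\begin{theorem}
The critical exponent of an aperiodic binary word avoiding $xxx^R$ lies in the
interval $[2+\alpha,\ 3+\alpha/2]$. Both endpoints occur.
\end{theorem}

\begin{proof}
The claims about $2+\alpha$ follow from Corollary~\ref{unique} and (R3).

Let $\bf w$ be such a word, with ${\bf U}_k$ as in the proof of
Theorem~\ref{infinite}. By (B4), for nonempty $V$, occurrences of $\tau^k(V)$
in $\Delta{\bf w}$ correspond to occurrences of $V$ in ${\bf U}_k$. An
induction gives $|\tau^k(V)| = |\sigma^k(V)| + q_k - 1$. Define $D_0 = b$ and
$D_{k+1} = \tau(D_k)ba$. Another induction shows that $\tau^k(ba)$ and
$\tau^k(bb)$ both begin with $D_k$ and then continue with different letters.
Also
$$ |D_k| = q_k + \sum_{l<k}(3p_l+q_l) = 2q_k + (p_k-3)/2 .$$

Consider a factor of $\bf w$ with period $d$ and length $\ell \geq 3d$, and let
$v$ be its image under $\Delta$. The length-$d$ prefix of $v$ has an even
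number of $a$'s. Let $z$ be the primitive root of this prefix. Then
$d \geq |z|$, and $d \geq 2|z|$ if $|z|_a$ is odd. The word $v$ is a factor of
the two-sided periodic word $z^\Zee$. If a word $V$ occurs in $z^\Zee$ but not
in $\Delta{\bf w}$, then $|v| \leq |V|+|z|-2$, so
\begin{equation}
\ell < |V| + |z| .
\label{window}
\end{equation}

If $z^\Zee$ consists of blocks of length $3$ and $5$, then $z$ is a conjugate
of the image under $\sigma$ of a shorter primitive word. Repeating this, we
find that $z$ is a conjugate of some $\sigma^k(Z)$, where $Z$ is primitive and
$Z^\Zee$ does not consist of such blocks. By (B1) and (B2), either
$Z \in \{a,b,ab,ba\}$, or $Z^\Zee$ contains $S_1$, $S_2$, or $S_3$. Whenever
$Z^\Zee$ contains $S_i$, we may take $V = \Lambda^k(S_i)$ in \eqref{window}.

\medskip
Case 1: $Z \notin \{a,b,ab,ba\}$. If $Z^\Zee$ contains $S_1$, then
$|z| \geq 3q_k > |V|$. If it contains $S_2$, then $|z| \geq 3p_k$ and
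$|V| < 6p_k$. Otherwise it contains $S_3$, and so has an interior block of
length at least $7$. Then $|z| \geq 4p_k+3q_k$ and $|V| < 6p_k+3q_k$. In all
three situations $\ell < 3|z|$, a contradiction.

\medskip
Case 2: $Z = a$. The word ${\bf U}_k$ does not contain $a^4$, since this would
give an occurrence of $S_2$ that is not a prefix. Taking $V = \tau^k(a^4)$
gives $\ell < 6p_k \leq 3d$, again a contradiction.

\medskip
Case 3: $Z \in \{ab,ba\}$. The template $V = \Lambda^k(S_4)$ has order $2|z|$,
so $\ell < 7|z| \leq 7d/2$.

\medskip
Case 4: $Z = b$. An occurrence of $\tau^k(bb)$ in $z^\Zee$ starts at one of the
first $q_k$ positions of $v$. Its prefix $\tau^k(b)$ has length $2q_k-1$, and
so lies within $v$. Every $b$ in ${\bf U}_k$ is followed by $a$, so in
$\Delta{\bf w}$ this position starts an occurrence of $\tau^k(ba)$. Hence
$|v| \leq q_k - 1 + |D_k|$, and
$$ \ell \leq 3q_k + (p_k-3)/2 < (3+\alpha/2)\,q_k \leq (3+\alpha/2)\,d .$$

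This proves the upper bound. To attain it, let $h_k = ba$ and $h_{k-1} = aba$
whenever $k = m^2$ with $m \geq 2$, and let all other heads be $ababa$. This
sequence is admissible. Fix $k = m^2$ with $m \geq 3$, and put
$k' = (m-1)^2+1$. For infinite $\bf U$ write $\tau({\bf U}) = a\sigma({\bf U})$.
Then $a{\bf U}_{k-1} = \tau(b{\bf U}_k)$, and
$a{\bf U}_l = \tau(a{\bf U}_{l+1})$ for $k' \leq l \leq k-2$. So
$\tau^k(b{\bf U}_k) = \tau^{k'}(a{\bf U}_{k'})$. Deleting the first
$O(\rho^{k'})$ letters of this word leaves the suffix
$\sigma^{k'}({\bf U}_{k'})$ of $\Delta{\bf w}$.

Now $b{\bf U}_k$ begins with $bba$. The induction used for $D_k$ shows that
$\tau^k(bba)$ and $\tau^k(bbb)$ have a common prefix of length $q_k+|D_k|$.
This prefix is a factor of $\sigma^k(b)^\Zee$, and $|\sigma^k(b)|_a$ is even.
So $\bf w$ has a factor of period $q_k$ and length
$3q_k + p_k/2 - O(\rho^{k'})$. The ratio tends to $3+\alpha/2$ as
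$m \rightarrow \infty$.
\end{proof}

\section{Enumeration}
\label{enumer}

\subsection{The generating function}

Let $G(X,Y)$ be the $2 \times 2$ matrix, indexed by $\{0,1\}$, with entries
$G_{ij} = \sum_{u \in L_{ij}} X^{|u|_a} Y^{|u|_b}$. Then
$$ C(z) := G_{00}(z,z) = \frac12 \sum_{n \geq 2} c(n) z^{n-1} .$$
Write $\omega_n = X^{\lceil n/2 \rceil} Y^{\lfloor n/2 \rfloor}$ and
$[m,n] = \omega_m + \cdots + \omega_n$. The heads and tails are counted by the
following matrices, in which the column index is the value of $\chi$:
\begin{align*}
H &= \left[ \begin{array}{ll}
{[3,10]} + X(\omega_7+\omega_9) & X+XY \\
{[3,10]} + (X+XY+X^2)(\omega_7+\omega_9) & X+XY+X^2
\end{array} \right], \\
T &= \left[ \begin{array}{ll}
{[3,5]} & (X+XY)/(1-X) \\
{[3,6]} & (X+XY+X^3Y)/(1-X)
\end{array} \right].
\end{align*}
By Theorem~\ref{structure}(b), the irreducible words are counted by the matrix
$E$ with entries
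\begin{multline*}
E_{ij} = Y + (1+Y)[1,10] + (H_{i0}+H_{i1}-iX^2)(T_{j0}+T_{j1}) \\
+ (X+iXY)[6+j,10] + iX^2[3+j,10] .
\end{multline*}
All these series have nonnegative coefficients.

\begin{theorem}
\label{gf}
We have
$$ G(X,Y) = E(X,Y) + H(X,Y)\; G(X^3Y^2,\, X^2Y)\; T(X,Y)^{\sf T} ,$$
and this equation determines $G$.
\end{theorem}

\begin{proof}
The equation restates Theorem~\ref{structure}, since $\sigma(a)$ and
$\sigma(b)$ have weights $X^3Y^2$ and $X^2Y$. It expresses each coefficient of
$G$ in terms of coefficients of smaller degree.
\end{proof}

\begin{remark}
\label{check}
Expanding the equation gives
$$ c(2), \ldots, c(15) = 4, 6, 10, 16, 24, 34, 48, 62, 80, 100, 124, 148,
178, 210 $$
and $c(64) = 22924$. These values agree with \cite[Table 1]{CR}. The value
$c(64)$ is the last one tabulated there, and all four languages $L_{ij}$
contribute to it.
\end{remark}

The second part of the next result concerns another question from
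\cite[\S 5.1]{DMSS}. It shows that only polynomially many words avoid both
$xxx^R$ and $(2+\alpha)$-powers.

\begin{corollary}
\label{crude}
Each $L_{ij}$ has at most $n^{\frac12 \log_\rho n + O(1)}$ words of length at
most $n$. For each fixed integer $m$, at most $n^{O(1)}$ binary words of length
$n$ avoid both $xxx^R$ and $m$'th powers.
\end{corollary}

\begin{proof}
Starting from a word $U_0$ of length at most $n$, write
$U_l = h_l\sigma(U_{l+1})t_l$ until an irreducible word $U_k$ is reached. Then
$q_k \leq n$, so $k \leq \log_\rho(2n)$. There are $O(1)$ choices for each
head. Since $|U_l|_a \leq n/p_l$, there are $O(n/\rho^l)$ choices for $t_l$ and
$O(n/\rho^k)$ choices for $U_k$. Multiplying these and summing over $k$ gives
the first bound.

If $U_0 = \Delta w$ and $U_l$ contains $a^{2m}$, then $w$ contains an $m$'th
power of period $2p_l$. So in the second claim there are only $O(1)$ choices at
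each stage.
\end{proof}

In particular, $G(X,Y)$ converges for $|X|,|Y| < 1$.

\subsection{Growth along the real axis}

Iterating Theorem~\ref{gf} produces one factor $1/(1-z^{p_k})$ for each $k$. So
our problem resembles that of partitions into powers of a fixed base, studied
by Mahler \cite{Mahler} and de Bruijn \cite{deBruijn}, where a periodic factor
also appears.

For the rest of this section let $K$ be a large real number, and put
$$ s = \rho^{-K}, \qquad \varepsilon_k = s p_k, \qquad
\kappa = \alpha^2/\sqrt5, \qquad
\delta = \tfrac12 + \log_\rho(3\lambda/\kappa) .$$
Thus $p_k = \kappa\rho^k(1+O(\rho^{-2k}))$ and
$3\varepsilon_k \leq \varepsilon_{k+1} \leq 5\varepsilon_k$. The positive
matrix
$$ M = H(1,1) = \left[ \begin{array}{cc} 10 & 2 \\ 14 & 3 \end{array} \right] $$
has dominant eigenvalue $\lambda$, so $\lambda^{-l}M^l$ tends to a positive
matrix as $l \rightarrow \infty$.

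Let $G_k, E_k, H_k, T_k$ denote the values of our matrices at
$(X,Y) = (e^{-sp_k}, e^{-sq_k})$. Let $u_k$ and $v_k$ be columns $0$ and $1$ of
$G_k$. Theorem~\ref{gf} reads
\begin{equation}
(G_k)_{ij} = (E_k)_{ij} + (H_k u_{k+1})_i (T_k)_{j0}
+ (H_k v_{k+1})_i (T_k)_{j1} .
\label{three}
\end{equation}

\begin{lemma}
\label{step}
Suppose $\varepsilon_k \leq 1$. Then the first two terms on the right of
\eqref{three} are $O(\varepsilon_k)$ times the third, and
\begin{equation}
(G_k)_{ij} = \frac{2+j}{\varepsilon_k}\,(Mv_{k+1})_i\, e^{O(\varepsilon_k)} .
\label{onestep}
\end{equation}
If $\varepsilon_{k+3} \leq 1$, then
$(E_k)_{ij}/(G_k)_{ij} = O(\varepsilon_k^4)$. The implied constants are
absolute.
\end{lemma}

\begin{proof}
The explicit formulas give $(H_k)_{ij} = M_{ij}e^{O(\varepsilon_k)}$,
$(T_k)_{j0} = O(1)$,
$(T_k)_{j1} = (2+j)\varepsilon_k^{-1}e^{O(\varepsilon_k)}$, and
$(E_k)_{ij} = O(\varepsilon_k^{-1})$. Since $L_{i0} \subseteq L_{i1}$, we have
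$u_{k+1} \leq v_{k+1}$ entrywise. Since $L_{i1}$ contains $a^n$ for all
$n \geq 1$, the entries of $v_{k+1}$ are at least
$1/(e^{\varepsilon_{k+1}}-1) = \Omega(\varepsilon_k^{-1})$. The first two
claims follow. If $\varepsilon_{k+3} \leq 1$, then four applications of
\eqref{onestep} give $(G_k)_{ij} = \Omega(\varepsilon_k^{-5})$, and the last
claim follows.
\end{proof}

\begin{lemma}
\label{real}
There is a continuous function $Q$ of period $1$ such that, as
$K \rightarrow \infty$,
$$ \ln C(e^{-s}) = (K^2/2 + \delta K)\ln\rho + Q(K) + o(1) .$$
\end{lemma}

\begin{proof}
Put $R(K) = \ln C(e^{-s}) - (K^2/2+\delta K)\ln\rho$. Write $K = l+t$, where
$l \geq 1$ is an integer and $t \geq 1$. Then
$\sum_{k<l}\varepsilon_k \leq \varepsilon_l \leq 2\rho^{-t} < 1$. Iterating
\eqref{onestep} gives
$$ C(e^{-s}) = \frac23 \Bigl( \prod_{k<l} \frac{3\lambda}{\varepsilon_k}
\Bigr) (\lambda^{-l}M^l v_l)_0 \; e^{O(\rho^{-t})} .$$
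Let $\Pi_l = \prod_{k<l} \kappa\rho^k/p_k$, which has a positive limit. Then
$$ \prod_{k<l} \frac{3\lambda}{\varepsilon_k}
= \Pi_l\,(3\lambda/\kappa)^l \rho^{lK - l(l-1)/2}
= \Pi_l\, \rho^{K^2/2+\delta K}\rho^{-t^2/2-\delta t} .$$
As $l \rightarrow \infty$, the vector $v_l$ tends to column $1$ of
$G(e^{-\kappa\rho^{-t}}, e^{-\kappa\rho^{-t}/\alpha})$, uniformly for $t$ in
any compact set. This column is positive and continuous in $t$. So there are a
function $g$ and an absolute constant $A$ such that
$$ |R(l+t) - g(t)| \leq A\rho^{-t} + o(1) \qquad (l \rightarrow \infty), $$
uniformly for $t$ in compact subsets of $[1,\infty)$.

Take $t = m+\theta$, where $m \geq 1$ is a fixed integer and
$0 \leq \theta \leq 1$. For integers $l,l'$ we get
$$ \limsup_{l,l' \rightarrow \infty}\ \sup_\theta\,
|R(l+\theta) - R(l'+\theta)| \leq 2A\rho^{-m} .$$
Since $m$ is arbitrary, the continuous functions $\theta \mapsto R(l+\theta)$
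converge uniformly on $[0,1]$. Their limit $Q$ is continuous and satisfies
$Q(0) = Q(1)$, so it extends periodically.
\end{proof}

\subsection{The asymptotic formula}

We now extract coefficients by the saddle-point method, in its standard
probabilistic form. We use the theorem of Curtiss \cite{Curtiss} that
convergence of moment generating functions in a neighborhood of $0$ implies
convergence in distribution.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K\rho^K = n$, so that $sn = K$. Let $N$ be a random variable with
probability generating function $C(e^{-s}z)/C(e^{-s})$. Its characteristic
function is $\phi(\theta) = C(e^{-s+\ii\theta})/C(e^{-s})$, and
\begin{equation}
c(n) = 2\,C(e^{-s})\,e^{s(n-1)} \cdot \frac{1}{2\pi}
\int_{-\pi}^{\pi} \phi(\theta)\,e^{-\ii(n-1)\theta}\,d\theta .
\label{cauchy}
\end{equation}

\medskip
Step 1: a limit law. Fix a real number $\xi$. Replacing $s$ by
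$s(1-\xi/\sqrt K)$ replaces $K$ by $K+d$, where
$d\ln\rho = \xi/\sqrt K + \xi^2/(2K) + O(K^{-3/2})$. By Lemma~\ref{real} and
the uniform continuity of $Q$,
$$ \ln {\mathbb E}\,e^{\xi(sN-K)/\sqrt K}
= -\xi\sqrt K + (Kd + d^2/2 + \delta d)\ln\rho + o(1) = \xi^2/2 + o(1) .$$
So $(sN-K)/\sqrt K$ tends in distribution to a standard normal variable.
Passing to characteristic functions, we get for each fixed $\xi$
\begin{equation}
\phi(\theta)\,e^{-\ii(n-1)\theta} \rightarrow e^{-\xi^2/2},
\qquad \text{where } \theta = s\xi/\sqrt K .
\label{pointwise}
\end{equation}

\medskip
Step 2: a bound on $\phi$. Put $\zeta = e^{-s+\ii\theta}$ and
$l = \lfloor K/2 \rfloor$, so that $\varepsilon_l = O(\sqrt s)$. Define
$$ \mu_k = \max_{i,j} \frac{|G_{ij}(\zeta^{p_k},\zeta^{q_k})|}{(G_k)_{ij}},
\qquad \eta_k = \frac{1-e^{-\varepsilon_k}}{|1-\zeta^{p_k}|} .$$
Both quantities are at most $1$. Evaluate Theorem~\ref{gf} at
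$(\zeta^{p_k},\zeta^{q_k})$. The three terms are bounded in absolute value by
the three terms of \eqref{three}, multiplied respectively by $1$, $\mu_{k+1}$,
and $\eta_k\mu_{k+1}$. For the third term we use the fact that $(1-X)T_{j1}$
has nonnegative coefficients. By Lemma~\ref{step} there is an absolute constant
$A$ such that, for $k<l$,
$$ \mu_k \leq \nu_k\mu_{k+1} + O(\varepsilon_k^4), \qquad
\text{where } \nu_k = \min(1,\ \eta_k + A\varepsilon_k) .$$
Consequently
\begin{equation}
|\phi(\theta)| \leq \mu_0 \leq \prod_{k<l}\nu_k + O(s^2) .
\label{product}
\end{equation}

\medskip
Step 3: the range $|\theta| \leq sK$. For $k<l$ we have
$p_k|s-\ii\theta| = O(K\sqrt s)$, so
$$ \eta_k + A\varepsilon_k
= \frac{s}{|s-\ii\theta|}\bigl(1+O(K\sqrt s)\bigr) .$$
Put $\theta = s\xi/\sqrt K$, where $|\xi| \leq K^{3/2}$. For large $K$,
\eqref{product} and Bernoulli's inequality give
$$ |\phi(\theta)| \leq 2(1+\xi^2/K)^{-l/2} + O(s^2)
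\leq \frac{3}{1+\xi^2/5} .$$
By \eqref{pointwise} and dominated convergence, this range contributes
$(\sqrt{2\pi}+o(1))\,s/\sqrt K$ to the integral in \eqref{cauchy}.

\medskip
Step 4: the range $sK \leq |\theta| \leq \pi$. We keep only the factors $\nu_0$
and $\nu_1$ in \eqref{product}. Since $p_0=1$ and $p_1=5$, we have
$\nu_0 = O(s/|\theta|)$ and $\nu_1 = O(s/(s+\|5\theta\|))$, where $\|\cdot\|$
is the distance to $2\pi\Zee$. The integral of $\nu_0\nu_1$ over
$sK \leq |\theta| \leq \pi/5$ is therefore $O(s/K)$. Over
$\pi/5 \leq |\theta| \leq \pi$ it is $O(s^2K)$. So this range contributes
$o(s/\sqrt K)$.

\medskip
Substituting Steps 3 and 4 and Lemma~\ref{real} into \eqref{cauchy}, we obtain
$$ c(n) \sim 2\,e^{Q(K)}\rho^{K^2/2+\delta K} \cdot e^K \cdot
\frac{\rho^{-K}}{\sqrt{2\pi K}} .$$
Since $\delta - 1 + \log_\rho e = \beta$, the theorem holds with
$\Psi = \sqrt{2/\pi}\,e^Q$.
\end{proof}

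\section{Open problems}
\label{open}

The conjecture behind Corollary~\ref{counts} also proposes specific positions
in $\bf r$ associated with the minimal forbidden words. Theorem~\ref{forbidden}
lists the words themselves, but we have not verified those position formulas.
Two further questions remain.

\begin{openproblem}
Is the function $\Psi$ in Theorem~\ref{main} nonconstant? Can its Fourier
coefficients be given explicitly?
\end{openproblem}

\begin{openproblem}
The number of binary words of length $n$ avoiding both $xxx^R$ and
$(2+\alpha)$-powers is at least $2n$ by (R2) and (R3), and is polynomially
bounded by Corollary~\ref{crude}. What are its upper and lower exponents of
growth?
\end{openproblem}

\end{document}
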